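\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fact}[teo]{Fact}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
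\newcommand{\cZ}{\mathcal Z}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\Mg}{\mathcal M_{g,n}}
\newcommand{\Mgb}{\ov{\mathcal M}_{g,n}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PIC}{\mathbf{Pic}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Line bundles on moduli stacks of pointed curves over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Picard group and the Picard group scheme of the stack of stable pointed curves over every scheme, removing the restriction on characteristic two in a theorem of Fringuelli and Viviani. In genus at least four we do the same for every open union of boundary strata, and in particular for the stack of smooth pointed curves. For the latter stack the bound on the genus is sharp: in genus three the expected description holds over a ring exactly when the ring is reduced. We also extend the theorem on stable curves to vector bundles of any rank that are semistable on all curves.
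\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g,n\geq 0$ with $3g-3+n>0$. Let $\Mgb$ be the stack over $\Spec\bbZ$ of stable $n$-pointed curves of genus $g$, and let $\Mg$ be the open substack of smooth curves. Given a stack $\cX$ over $\bbZ$ and a scheme $S$, we write $f_S:\cX^S\to S$ for the base change and $\PIC_{\cX^S/S}$ for its relative fppf Picard sheaf. Fringuelli and Viviani \cite{FV} determined $\Pic(\Mgb^S)$ and $\PIC_{\Mgb^S/S}$ when $2$ is invertible on $S$ or $g\leq 5$. We remove this hypothesis. We then extend the result to non-proper stacks such as $\Mg$, and to vector bundles of higher rank.

The statements require some notation. As in \cite{FV}, let $\Lambda_{g,n}$ be the abelian group with generators $\lambda$, $\delta_{\irr}$ and $\delta_{a,A}=\delta_{g-a,A^c}$, where $0\leq a\leq g$, $A\subseteq [n]:=\{1,\dots,n\}$ and $(a,A)\neq(0,\emptyset),(g,[n])$, and with relations
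\begin{equation}\label{E:rela}
\left\{\begin{aligned}
&10\lambda=\delta_{\irr}+2\sum_{\{A,A^c\}}\delta_{1,A} &&\text{if } g=2,\\
&12\lambda=\delta_{\irr},\qquad \lambda+\sum_{x\in A}\delta_{0,A}=0 &&\text{if } g=1,\\
&\lambda=\delta_{\irr}=\sum_{\substack{x\in A\\ y,z\notin A}}\delta_{0,A}=0,\qquad
\sum_{\substack{x,y\in A\\ z,w\notin A}}\delta_{0,A}=\sum_{\substack{x,z\in A\\ y,w\notin A}}\delta_{0,A} &&\text{if } g=0.
\end{aligned}\right.
\end{equation}
Here $x,y,z,w$ are arbitrary distinct elements of $[n]$, and the first sum runs over unordered pairs. The group $\Lambda_{g,n}$ is free of finite rank. Sending each generator to the tautological line bundle of the same name, with $\delta_{0,\{i\}}=-\psi_i$, defines a homomorphism $\Lambda_{g,n}\to\Pic(\Mgb)$ \cite[Prop.~4.2]{FV}.

By a \emph{partial compactification} of $\Mg$ we mean a non-empty open substack $\cU\subseteq\Mgb$ that is a union of strata of the stratification by dual graphs. Examples are $\Mg$, $\Mgb$, and the stacks of curves of compact type, of irreducible curves, and of curves with at most a given number of nodes. Let $\Lambda_\cU$ be the quotient of $\Lambda_{g,n}$ by the classes of the boundary divisors disjoint from $\cU$. For every scheme $S$ there are tautological homomorphisms
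\[
\Theta_\cU(S):\Pic(S)\times\un{\Lambda_\cU}(S)\longrightarrow\Pic(\cU^S),
\qquad
\Phi_\cU^S:\un{\Lambda_\cU}_S\longrightarrow\PIC_{\cU^S/S},
\]
where $\un{\Lambda_\cU}$ denotes the constant group scheme. Finally, let $r(C)$ be the number of irreducible components of geometric genus zero of a stable curve $C$, and set
\[
\rho(\cU):=g+\min\{r(C)\ :\ C \text{ is a geometric point of }\Mgb\setminus\cU\}.
\]
Thus $\rho(\cU)\geq g$ for every $\cU$, and $\rho(\Mgb)=\infty$.

\begin{ThmA}
Let $\cU$ be a partial compactification of $\Mg$. Assume that $\cU=\Mgb$, or that $g\geq 4$, or more generally that $\rho(\cU)\geq 4$. Let $S$ be any scheme.
\begin{enumerate}
\item The homomorphism $\Phi^S_\cU$ is an isomorphism.
\item The homomorphism $\Theta_\cU(S)$ is an isomorphism. In particular, for $S$ connected,
\[
\Pic(\Mgb^S)\cong\Pic(S)\times\Lambda_{g,n},
\]
and, if $g\geq 4$,
\[
\Pic(\Mg^S)\cong\Pic(S)\times\bbZ\lambda\times\bbZ\psi_1\times\dots\times\bbZ\psi_n .
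\]
\end{enumerate}
\end{ThmA}

For $\Mg$ the bound $g\geq 4$ cannot be lowered. Our second result identifies the condition on the base that is needed in smaller positive genus.

\begin{ThmB}
Let $A$ be a ring.
\begin{enumerate}
\item If $g=3$, then $\Theta_{\Mg}(\Spec A)$ is an isomorphism if and only if $A$ is reduced.
\item If $g\in\{1,2\}$ and $A$ is reduced, then $\Theta_{\Mg}(\Spec A)$ is an isomorphism if and only if $A$ is seminormal.
\end{enumerate}
Moreover, for any partial compactification $\cU$, the map $\Theta_\cU(S)$ is an isomorphism for all reduced schemes $S$ if $\rho(\cU)\geq 3$, and for all seminormal schemes $S$ if $g\geq 1$.
\end{ThmB}

We do not treat $\Mg$ over non-reduced bases when $g\leq 2$.

Call a vector bundle on a proper stack over an algebraically closed field $k$ \emph{curve semistable} if its pull-back along every $k$-morphism from a smooth projective connected curve is semistable. Every line bundle has this property. So the rank one case of the next result is Theorem A(2) for $\Mgb$.

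\begin{ThmC}
Let $S$ be a connected scheme and let $E$ be a vector bundle of positive rank on $\Mgb^S$. Then $E$ is curve semistable on all geometric fibers of $f_S$ if and only if
\[
E\cong f_S^*V\otimes L
\]
for a vector bundle $V$ on $S$ and an element $L\in\Lambda_{g,n}$. Both $L$ and the isomorphism class of $V$ are determined by $E$.
\end{ThmC}

It follows that every torsor over $\Mgb^S$ under a finite locally free $S$-group scheme comes from $S$. In particular, Nori's fundamental group scheme of $\Mgb$ is trivial in every characteristic (Corollary \ref{C:Nori}).

The following cases of these theorems were known before.
\begin{itemize}
\item Theorem A for $\cU=\Mgb$ is \cite[Thm.~A]{FV} when $2$ is invertible on $S$ or $g\leq 5$. The remaining case is left open in \cite[Rmk.~6.6]{FV}.
\item Under the same restriction, the Picard group of $\Mg$ over a \emph{field} is computed in \cite[Thm.~B]{FV}. Both results of \cite{FV} rest on work of Arbarello--Cornalba \cite{AC87,AC98} over $\bbC$, of Moriwaki \cite{Mor01} with rational coefficients, and on computations in low genus, among them those of Keel \cite{Kee92} and Di Lorenzo \cite{diL}.
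\item Fulton--Olsson \cite{FO} treated $\ov\cM_{1,1}$ over any base, and $\cM_{1,1}$ over reduced schemes and $\bbZ[1/2]$-schemes. Together with the theorem of Traverso and Swan \cite{Tra70,Swa80}, this gives Theorem B(2) for $(g,n)=(1,1)$.
\end{itemize}

The proofs have three ingredients.

The first is the vanishing $H^0(\Mgb^k,\Omega^1)=0$ over every field (Theorem \ref{T:forms}). By Cartier descent it excludes the $2$-torsion that the method of \cite{FV} leaves undecided. In characteristic zero the vanishing is known \cite{AC98,OS}. We keep the induction over the boundary used in those papers, but replace Hodge theory and Harer's vanishing theorem by one intersection number. The idea of obstructing effective divisors by descendent integrals is due to Pandharipande \cite{Pan12}.

The second is the vanishing $H^1(\cU^k,\cO)=0$ for $\rho(\cU)\geq 4$ (Theorem \ref{T:H1}), which we obtain from the local cohomology along the strata outside $\cU$. Since $\cU$ need not be proper, the representability theorems for the Picard functor are not available, and we pass from fields to general bases by a direct argument.

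The third, needed only for Theorem C, is the triviality of numerically flat bundles on $\Mgb^k$ (Theorem \ref{T:numflat}). In positive characteristic we adapt to our stack the method of Esnault--Mehta \cite{EM} for smooth projective varieties, which is based on a theorem of Hrushovski.

Section \ref{S:prel} lists the facts on moduli of curves that we use. Sections \ref{S:field} and \ref{S:coh} contain the two vanishing theorems. Section \ref{S:base} deals with the change of base and Section \ref{S:flat} with numerically flat bundles. Theorems A, B and C are proved in Section \ref{S:main}, and Section \ref{S:cons} records two consequences.

\begin{convention}
Sheaves on Deligne--Mumford stacks are taken in the \'etale topology. We write $\cX^A$ for $\cX^{\Spec A}$, and $\Fr$ for the absolute Frobenius. Following \cite{Swa80}, a ring is \emph{seminormal} if it is reduced and any two elements with $x^3=y^2$ are of the form $x=b^2$, $y=b^3$. A scheme is seminormal if the rings of its affine open subsets are.
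\end{convention}

\section{Preliminaries}\label{S:prel}

\subsection{The boundary strata}\label{S:strata}

We refer to \cite{DM,Knu83} for what follows. The stack $\Mgb$ is Deligne--Mumford, smooth and proper over $\bbZ$, with geometrically integral fibers. It is a quotient stack with projective coarse space, and its boundary $\Delta$ is a relative normal crossings divisor.

Let $\Gamma$ be a stable graph with $c$ edges, whose vertices $v$ have genus $g_v$ and valence $n_v$ (legs included). The stratum $\cM_\Gamma$ of curves with dual graph $\Gamma$ is smooth of codimension $c$, and the gluing map
\begin{equation}\label{E:glue}
\xi_\Gamma:\prod_v\cM_{g_v,n_v}\longrightarrow\cM_\Gamma
\end{equation}
is a torsor under the finite constant group $\Aut(\Gamma)$. The normal bundle $N_\Gamma$ of the stratum satisfies
\begin{equation}\label{E:normal}
\xi_\Gamma^*N_\Gamma\cong\bigoplus_{e}\psi_{e'}^{-1}\otimes\psi_{e''}^{-1},
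\end{equation}
where $e',e''$ are the two halves of the edge $e$. If $r(\Gamma)$ is the number of vertices of genus zero, the genus formula $g-1=c+\sum_v(g_v-1)$ can be written as
\begin{equation}\label{E:genus}
c+s(\Gamma)=g-1+r(\Gamma),\qquad\text{where } s(\Gamma):=\sum_v\max(g_v-1,0).
\end{equation}

\subsection{The results of Fringuelli and Viviani}

The following statements hold in all characteristics, including two.

\begin{fact}\label{F:FV}
Let $k$ be an algebraically closed field.
\begin{enumerate}[(i)]
\item \cite[Thm.~5.2]{FV} The map $\Lambda_{g,n}\to\Pic(\Mgb^k)$ is injective, and $\Pic(\Mgb^k)$ is the direct sum of its image and of the torsion subgroup. The torsion subgroup is trivial if $\chr k=0$, and is a finite $p$-group if $\chr k=p>0$.
\item \cite[Thm.~5.8]{FV} Every finite \'etale representable cover of $\Mgb^k$ is trivial. The analytic stack attached to $\Mgb^{\bbC}$ is simply connected \cite[Prop.~1.1]{BP}.
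\item \cite[Cor.~6.4]{FV} We have $H^1(\Mgb^k,\cO)=0$.
\end{enumerate}
\end{fact}

\subsection{Two positivity statements}

\begin{fact}\label{F:psi}
Let $k$ be an algebraically closed field and $h\geq 1$. The class $\psi_1$ is nef on $\ov\cM_{h,1}^k$, and
\[
\int_{\ov\cM_{h,1}^k}\psi_1^{3h-2}=\int_{\ov\cM_{h,3}^k}\psi_1^{3h}=\frac1{24^h\,h!}.
\]
\end{fact}

For nefness in arbitrary characteristic see \cite[Thm.~0.4]{Kee99}. Over $\bbC$ the two integrals are given by the Witten--Kontsevich theorem \cite{Kon92} and the string equation. They do not depend on $k$, because the stacks are proper and flat over $\bbZ$.

\begin{fact}\label{F:Satake}
Let $k$ be an algebraically closed field and $h\geq 3$. The coarse space $M_h^k$ of $\cM_h^k$ is an open subset of a normal projective variety $M_h^*$, with complement of codimension at least two. A positive multiple of $\lambda$ is the pull-back of an ample line bundle on $M_h^*$.
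\end{fact}

This is the Satake compactification. In any characteristic it is the Stein factorization of the Torelli map from $\ov M_h^k$ to the minimal compactification of \cite[Chap.~V, \S2]{FC}. That map is quasi-finite on $M_h^k$ and has positive-dimensional fibers on each boundary divisor.

\section{The Picard group over a field}\label{S:field}

In this section we compute $\Pic(\cU^k)$ for every field $k$. Everything follows from the next result.

\begin{teo}\label{T:forms}
For every field $k$ we have $H^0(\Mgb^k,\Omega^1)=0$.
\end{teo}

\begin{proof}
We may assume that $k$ is algebraically closed, and we drop it from the notation. If $g=0$, then $\Mgb$ is a smooth projective rational variety and the result is clear. Assume $g\geq 1$.

\un{Step I:} Every $1$-form on $\ov\cM_{g,n+1}$ is pulled back from $\Mgb$.

The universal curve $\pi:\ov\cM_{g,n+1}\to\Mgb$ gives an exact sequence
\begin{equation}\label{E:cotangent}
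0\to\pi^*\Omega^1_{\Mgb}\to\Omega^1_{\ov\cM_{g,n+1}}\to\Omega^1_\pi\to 0 .
\end{equation}
The sheaf $\Omega^1_\pi$ is torsion-free, since near a node $xy=t$ it is isomorphic to the ideal $(x,y)$.

Let $\eta$ be a $1$-form on $\ov\cM_{g,n+1}$, and let $\alpha\in H^0(C,\omega_C)$ be its restriction to a smooth fiber $C$. Then $\alpha$ is killed by the connecting map of the restriction of \eqref{E:cotangent} to $C$, which is cup product with the Kodaira--Spencer class. The tangent space of $\Mgb$ surjects onto $H^1(C,T_C)$, so $\alpha\cup\kappa=0$ in $H^1(C,\cO_C)$ for all $\kappa\in H^1(C,T_C)$. Pairing with $\alpha$ and using Serre duality, we get $\alpha^2=0$ in $H^0(C,\omega_C^2)$. Hence $\alpha=0$.

Thus $\eta$ maps to zero in $\Omega^1_\pi$, and it is a section of $\pi^*\Omega^1_{\Mgb}$. The claim follows from $\pi_*\cO=\cO$.

\un{Step II:} Induction on $g$.

The cotangent bundle of $\ov\cM_{1,1}$ is $2\lambda-\delta_{\irr}=-10\lambda$, which has negative degree. By Step I this settles $g=1$.

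Let $g\geq 2$. By Step I we may take $n=0$. Suppose that $\eta$ is a non-zero $1$-form on $\ov\cM_g$. By induction its pull-back to $\ov\cM_{g-1,2}$ vanishes. Since \eqref{E:glue} is \'etale, so does its pull-back to the open stratum of $\Delta_{\irr}$. Choose \'etale coordinates $t,x_2,\dots,x_{3g-3}$ at a point of this stratum, with $\Delta=\{t=0\}$. Then
\[
\eta=a\,dt+t\sum_i b_i\,dx_i=t\Bigl(a\,\frac{dt}t+\sum_i b_i\,dx_i\Bigr)
\]
with $a$ and $b_i$ regular. Therefore $\eta$, viewed as a section of the vector bundle $\Omega^1(\log\Delta)$, vanishes along $\Delta_{\irr}$.

The deformation theory of stable curves identifies $\Omega^1_{\ov\cM_g}(\log\Delta)$ with $\pi_*\omega_\pi^2$, where $\pi:\ov\cM_{g,1}\to\ov\cM_g$ (see \cite[\S1]{DM} and \cite[\S2]{HM82}). As $\omega_\pi=\psi_1$ and $\pi^*\delta_{\irr}=\delta_{\irr}$, we obtain a non-zero section of $2\psi_1-\delta_{\irr}$ on $\ov\cM_{g,1}$. Fact \ref{F:psi} now gives
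\[
0\leq\int_{\ov\cM_{g,1}}(2\psi_1-\delta_{\irr})\,\psi_1^{3g-3}
=2\int_{\ov\cM_{g,1}}\psi_1^{3g-2}-\frac12\int_{\ov\cM_{g-1,3}}\psi_1^{3g-3}
=\frac{2-12g}{24^g\,g!},
\]
which is absurd.
\end{proof}

\begin{cor}\label{C:Cartier}
Let $k$ be algebraically closed of characteristic $p>0$, and let $E$ be a vector bundle on $\Mgb^k$. If $\Fr^*E$ is trivial, then so is $E$.
\end{cor}

\begin{proof}
In a global frame, the canonical connection on $\Fr^*E$ differs from $d$ by a matrix of global $1$-forms. By Theorem \ref{T:forms} the frame is horizontal. By Cartier descent, which is an \'etale local statement, it comes from a frame of $E$.
\end{proof}

\begin{cor}\label{C:field}
For every field $k$ and every partial compactification $\cU$, the map $\Lambda_\cU\to\Pic(\cU^k)$ is an isomorphism. If $g\geq 1$, every invertible function on $\cU^k$ is constant.
\end{cor}

\begin{proof}
First let $\cU=\Mgb$. In characteristic $p$ we have $\Fr^*L=L^p$ for a line bundle $L$, so $\Pic(\Mgb^{\ov k})$ has no $p$-torsion by Corollary \ref{C:Cartier}. By Fact \ref{F:FV}(i), the composition
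\[
\Lambda_{g,n}\to\Pic(\Mgb^k)\to\Pic(\Mgb^{\ov k})
\]
is then bijective in every characteristic. The second map is injective, because $\Mgb^k$ is proper and geometrically integral. Hence the first map is bijective.

For general $\cU$, the smoothness of $\Mgb^k$ implies that $\Pic(\cU^k)$ is the quotient of $\Pic(\Mgb^k)$ by the classes of the prime divisors disjoint from $\cU^k$. This quotient is $\Lambda_\cU$.

If $g\geq 1$, then \eqref{E:rela} shows that the boundary divisors are linearly independent in $\Lambda_{g,n}$. So a unit on $\cU^k$ has trivial divisor on $\Mgb^k$, and it is constant.
\end{proof}

\section{The cohomology of the structure sheaf}\label{S:coh}

\emph{In this section we work over a field $k$, which is mostly omitted from the notation.} The statements are insensitive to field extensions, so in the proofs we take $k$ algebraically closed.

\subsection{Negative powers of the cotangent lines}

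For $a\in\bbN^n$ set $\psi^{-a}:=\bigotimes_i\psi_i^{-a_i}$. We begin with the case of one marked point. The use of Frobenius in the proof goes back to Szpiro \cite{Szp79}.

\begin{lem}\label{L:onepoint}
If $h\geq 3$ and $m\geq 1$, then $H^1(\cM_{h,1},\psi_1^{-m})=0$.
\end{lem}

\begin{proof}
Let $\pi:\cM_{h,1}\to\cM_h$ be the universal curve, so that $\psi_1=\omega_\pi$. The line bundle $\omega_\pi^{-m}$ has no sections on the fibers. Hence $V_m:=R^1\pi_*\omega_\pi^{-m}$ is a vector bundle whose formation commutes with base change, and $H^1(\cM_{h,1},\psi_1^{-m})=H^0(\cM_h,V_m)$.

\un{Step I:} Restriction to a surface.

Let $K$ be an algebraic closure of the function field of $M_h^k$, and let $x\in M_h^K(K)$ be the geometric generic point. Apply Fact \ref{F:Satake} over $K$ and cut $M_h^*$ by $3h-4$ general hypersurfaces through $x$. This gives a complete curve in $M_h^K$ through $x$. A finite cover of a component through $x$ lifts to the stack. We obtain a smooth family $Y\to B$ of curves of genus $h$ over a smooth projective connected $K$-curve, such that $\deg_B\lambda>0$ and the image of $B\to\cM_h^k$ contains the generic point. The last property gives an injection
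\begin{equation}\label{E:surface}
H^0(\cM_h,V_m)\hookrightarrow H^0(B,V_m|_B)=H^1(Y,\omega^{-m}),\qquad\omega:=\omega_{Y/B}.
\end{equation}

We recall why $\omega$ is ample. Noether's formula gives $\omega^2=12\deg_B\lambda>0$, and $\omega$ has positive degree on the fibers. Any other integral curve in $Y$ is, after a finite base change, the image of a section $\sigma$. The class $\omega-(2h-2)\sigma$ is orthogonal to the fibers, so its square is non-positive by the Hodge index theorem. Since $\sigma^2=-\omega\cdot\sigma$, this says that $2h(2h-2)\,\omega\cdot\sigma\geq\omega^2>0$. The Nakai--Moishezon criterion applies.

If $\chr k=0$, the lemma follows from \eqref{E:surface} and Kodaira vanishing. If $\chr k=p>0$, it follows for all large $m$ from Serre duality and Serre vanishing.

\un{Step II:} In characteristic $p$, the map $\Fr^*:H^1(\cM_{h,1},\psi_1^{-m})\to H^1(\cM_{h,1},\psi_1^{-pm})$ is injective.

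The differential embeds $\Fr_*\cO/\cO$ into $\Fr_*\Omega^1$. Tensoring with $\psi_1^{-m}$, we see that the kernel of $\Fr^*$ is a subquotient of $H^0(\cM_{h,1},\Omega^1\otimes\psi_1^{-pm})$. On a fiber $C$ of $\pi$, the bundle $\Omega^1_{\cM_{h,1}}\otimes\psi_1^{-pm}$ is an extension of $\omega_C^{1-pm}$ by a sum of copies of $\omega_C^{-pm}$. Since $pm\geq 2$, it has no sections.

Iterating Step II reduces any $m\geq 1$ to a large one.
\end{proof}

\begin{prop}\label{P:psi}
Let $h\geq 2$, and let $F_n:\cM_{h,n}\to\cM_h$ be the forgetful map.
\begin{enumerate}[(i)]
\item We have $F_{n*}\cO=\cO$. If $a\neq 0$, then $F_{n*}\psi^{-a}=0$, and so $H^0(\cM_{h,n},\psi^{-a})=0$.
\item If $h\geq 3$ and $a\neq 0$, then $H^1(\cM_{h,n},\psi^{-a})=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi:\cC_{h,n}\to\cM_{h,n}$ be the universal curve, with its disjoint sections $\sigma_1,\dots,\sigma_n$. The inclusion $j:\cM_{h,n+1}\hookrightarrow\cC_{h,n}$ of their complement is affine. For $(a,b)\in\bbN^n\times\bbN$ put $L=\pi^*\psi^{-a}\otimes\omega_\pi^{-b}$. There is an exact sequence
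\begin{equation}\label{E:poles}
0\to L\to j_*\psi^{-(a,b)}\to Q\to 0 .
\end{equation}
The normal bundle of $\sigma_i$ is $\psi_i^{-1}$. So the order of the pole gives an exhaustive increasing filtration of $Q$, whose graded pieces are direct sums of the sheaves
\begin{equation}\label{E:graded}
\sigma_{i*}\bigl(\psi^{-a}\otimes\psi_i^{-b-l}\bigr),\qquad 1\leq i\leq n,\quad l\geq 1 .
\end{equation}
In each of them the exponent is non-zero. We argue by induction on $n$, using that cohomology commutes with filtered colimits.

Part (i) is trivial for $n=0$. If it holds for $n$, then $(F_n\pi)_*Q=0$ by \eqref{E:graded}, and therefore
\[
F_{n+1\,*}\psi^{-(a,b)}=F_{n*}\bigl(\psi^{-a}\otimes\pi_*\omega_\pi^{-b}\bigr).
\]
Since $\pi_*\omega_\pi^{-b}$ is $\cO$ for $b=0$ and zero for $b>0$, part (i) holds for $n+1$.

Part (ii) for $n=1$ is Lemma \ref{L:onepoint}. Assume it for some $n\geq 1$, and let $(a,b)\neq 0$. After permuting the markings we may suppose $a\neq 0$. We have $H^1(Q)=0$ by \eqref{E:graded} and induction. By \eqref{E:poles} and the Leray spectral sequence for $\pi$, it remains to show that
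\[
H^1(\cM_{h,n},\psi^{-a}\otimes\pi_*\omega_\pi^{-b})=0
\quad\text{and}\quad
H^0(\cM_{h,n},\psi^{-a}\otimes R^1\pi_*\omega_\pi^{-b})=0 .
\]
The first group vanishes by induction. The second vanishes by (i) and the projection formula, because $R^1\pi_*\omega_\pi^{-b}$ is the pull-back of a vector bundle on $\cM_h$.
\end{proof}

\subsection{Removing the strata}

\begin{teo}\label{T:H1}
Let $\cU$ be a partial compactification of $\Mg$.
\begin{enumerate}[(i)]
\item If $\rho(\cU)\geq 3$, then $H^0(\cU^k,\cO)=k$.
\item If $\rho(\cU)\geq 4$, then $H^1(\cU^k,\cO)=0$.
\end{enumerate}
\end{teo}

\begin{proof}
Both conclusions hold for $\Mgb$, the second by Fact \ref{F:FV}(iii). We reach $\cU$ by deleting the strata outside $\cU$ one at a time, in order of decreasing codimension. At each step a stratum $\cZ=\cM_\Gamma$ of codimension $c\geq 1$ is deleted from an open substack $\cW$ in which it is closed. By the long exact sequence of local cohomology, it suffices to prove that
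\begin{equation}\label{E:local}
H^i_\cZ(\cW,\cO)=0\qquad\text{for } i<\min\{3,\ g-1+r(\Gamma)\}.
\end{equation}

As $\cZ$ and $\cW$ are smooth, the local cohomology sheaves $\mathcal H^i_\cZ(\cO)$ vanish for $i\neq c$. The sheaf $\mathcal H^c_\cZ(\cO)=\varinjlim_l\mathcal Ext^c(\cO/I_\cZ^l,\cO)$ has an exhaustive increasing filtration with graded pieces
\[
G_l=(\Sym^lN_\Gamma^\vee)^\vee\otimes\det N_\Gamma,\qquad l\geq 0 .
\]
By \eqref{E:normal}, $\xi_\Gamma^*G_l$ is a direct sum of line bundles $\bigotimes_e(\psi_{e'}\otimes\psi_{e''})^{-m_e}$ with all $m_e\geq 1$. Every vertex of $\Gamma$ lies on an edge. So each of these line bundles is an external tensor product $\boxtimes_v\psi^{-a_v}$ with all $a_v\neq 0$.

We apply Proposition \ref{P:psi} and the K\"unneth formula. If $s(\Gamma)\geq 1$, some vertex has genus at least $2$, and $H^0(\xi_\Gamma^*G_l)=0$. If $s(\Gamma)\geq 2$, then either some vertex has genus at least $3$ or two vertices have genus $2$. In both cases $H^1(\xi_\Gamma^*G_l)=0$ as well. The Hochschild--Serre spectral sequence of \eqref{E:glue} then gives $H^i(\cZ,G_l)=0$ for $i<\min\{2,s(\Gamma)\}$, whatever the order of $\Aut(\Gamma)$. Consequently
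\[
H^i_\cZ(\cW,\cO)=H^{i-c}\bigl(\cW,\mathcal H^c_\cZ(\cO)\bigr)=0\qquad\text{for } i<\min\{c+2,\ c+s(\Gamma)\}.
\]
Since $c\geq 1$, this implies \eqref{E:local} by \eqref{E:genus}.
\end{proof}

\subsection{Genus three}

\begin{prop}\label{P:genus3}
For every $n\geq 0$ and every field $k$, the space $H^1(\cM_{3,n}^k,\cO)$ is infinite-dimensional.
\end{prop}

\begin{proof}
Since $F_{n*}\cO=\cO$, the pull-back $H^1(\cM_3,\cO)\to H^1(\cM_{3,n},\cO)$ is injective. So we may take $n=0$.

\un{Case I:} $\chr k=0$.

We can compute on the coarse space $M_3$, which is $\bbQ$-factorial. The hyperelliptic locus is a divisor in $M_3$. It is affine, being the image of $M_{0,8}$ under a finite map. Let $D$ be a positive multiple of it that is Cartier, and consider the exact sequence
\[
H^0(M_3,\cO(D))\to H^0(D,\cO_D(D))\to H^1(M_3,\cO).
\]
The middle term is infinite-dimensional, because $D$ is affine of positive dimension. The first term is finite-dimensional: by Fact \ref{F:Satake}, it is the space of sections of the Weil divisor $\ov D$ on the normal projective variety $M_3^*$. This proves the claim.

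\un{Case II:} $\chr k=p>0$.

Over any field we have
\[
H^1(\cM_3,\cO)=\varinjlim_{l\geq 0} H^1(\ov\cM_3,\cO(l\Delta)).
\]
The transition maps are injective, because $H^0(\Delta,\cO_\Delta(l\Delta))=0$ for $l\geq 1$. Indeed, $\Delta$ is reduced, and the two strata of curves with one node form a dense open subset of it. Each of the two graphs has a vertex of genus $2$, so $N_\Gamma^{\otimes l}$ has no sections by \eqref{E:normal} and Proposition \ref{P:psi}(i).

By Case I, the dimensions of the terms of the colimit are unbounded in characteristic zero. They are at least as large in characteristic $p$, since $H^1(\ov\cM_3^{\,\bbZ},\cO(l\Delta))$ is a finitely generated group whose reduction modulo $p$ injects into $H^1(\ov\cM_3^{\,\bbF_p},\cO(l\Delta))$.
\end{proof}

\section{From fields to an arbitrary base}\label{S:base}

This section does not involve curves, and no properness is assumed. Let $\cX$ be a separated Deligne--Mumford stack, smooth and of finite type over $\bbZ$, all of whose fibers are geometrically integral (in particular, non-empty). We consider the following conditions, each required for every field $k$:
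\begin{enumerate}
\item[(U)] $H^0(\cX^k,\Gm)=k^*$;
\item[(H0)] $H^0(\cX^k,\cO)=k$;
\item[(H1)] $H^0(\cX^k,\cO)=k$ and $H^1(\cX^k,\cO)=0$.
\end{enumerate}

\begin{lem}\label{L:devissage}
Let $T$ be a left exact functor from abelian groups to abelian groups that commutes with filtered colimits. If $T$ vanishes on all prime fields, then $T=0$. If $T$ vanishes on no prime field, then $T(M)\neq 0$ for all $M\neq 0$.
\end{lem}

\begin{proof}
We have $T(\bbZ)\subseteq T(\bbQ)$, and $T(\bbQ)$ is a colimit of copies of $T(\bbZ)$. So $T(\bbZ)=0$ if and only if $T(\bbQ)=0$. Every abelian group is a filtered colimit of iterated extensions of copies of $\bbZ$ and of the $\bbF_p$, and every non-zero one contains $\bbZ$ or some $\bbF_p$.
\end{proof}

\begin{lem}\label{L:coeff}
\noindent
\begin{enumerate}[(i)]
\item Under \textup{(H0)} we have $H^0(\cX,\cO\otimes_\bbZ M)=M$ for every abelian group $M$, and the functor $M\mapsto H^1(\cX,\cO\otimes_\bbZ M)$ is left exact. Under \textup{(H1)} this functor is zero.
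\item Let $S$ be a scheme. Assume \textup{(H0)}, or assume \textup{(U)} and that $S$ is reduced. Then $f_{S*}\Gm=\Gm$ on the small \'etale site of $S$. Hence $f_S^*$ identifies $\Pic(S)$ with the group of line bundles on $\cX^S$ that are trivial \'etale locally on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $M\to H^0(\cX,\cO\otimes M)$ is injective by faithful flatness. By the snake lemma its cokernel is a left exact functor of $M$, so it vanishes by Lemma \ref{L:devissage}. Thus $H^0(\cX,\cO\otimes-)$ is exact and $H^1(\cX,\cO\otimes-)$ is left exact. Lemma \ref{L:devissage} gives the last assertion.

(ii) Under (H0), part (i) gives $f_{S*}\cO=\cO$. In the other case, note that $f_S$ has a section $\sigma$ \'etale locally on $S$. If $u$ is a unit on $\cX^S$, then $u$ and $f_S^*\sigma^*u$ agree on every fiber by (U). They are equal, because $\cX^S$ is reduced. The final statement follows from the Leray spectral sequence.
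\end{proof}

\begin{prop}\label{P:base}
Let $\Lambda\to\Pic(\cX)$ be a homomorphism that induces an isomorphism $\Lambda\cong\Pic(\cX^k)$ for every field $k$. Then
\[
\Theta(S):\Pic(S)\times\un\Lambda(S)\longrightarrow\Pic(\cX^S)
\]
is an isomorphism in each of the following cases:
\begin{enumerate}[(a)]
\item \textup{(H0)} holds and $S$ is reduced;
\item \textup{(H1)} holds and $S$ is arbitrary;
\item \textup{(U)} holds and $S$ is seminormal.
\end{enumerate}
\end{prop}

\begin{proof}
\un{Step I:} Reductions.

Restriction to the fibers and Lemma \ref{L:coeff}(ii) show that $\Theta(S)$ is injective, and that membership in its image can be tested Zariski locally on $S$. So let $S=\Spec A$ and let $L$ be a line bundle on $\cX^A$. It is defined over a finitely generated subring $A_0$ of $A$, which is reduced if $A$ is. In case (c) the inclusion $A_0\to A$ factors through the seminormalization of $A_0$ \cite[Thm.~4.1]{Swa80}, which is finite over $A_0$. In all cases we may therefore assume that $A$ is finitely generated over $\bbZ$.

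For $s\in S$ let $d(s)\in\Lambda$ be the class of $L$ on the fiber over $s$. If $R$ is a discrete valuation ring with fraction field $K$, then $\Pic(\cX^R)\to\Pic(\cX^K)$ is injective, because $\cX^R$ is regular and its closed fiber is an integral principal divisor. Hence $\Pic(\cX^R)=\Lambda$. It follows that $d$ is invariant under specialization, so it is locally constant. After twisting, we may assume that $L$ is trivial on every fiber.

By Lemma \ref{L:coeff}(ii) it now suffices to trivialize $L$ \'etale locally on $S$. Reducedness and seminormality ascend along smooth morphisms (see \cite[\S5]{GT80} for the latter). So we may assume that $f_S$ has a section $\sigma$, and that an isomorphism $\sigma^*L\cong A$ is given. For every field $K$ over $A$, there is then a unique trivialization $s_K$ of $L$ on $\cX^K$ with $\sigma^*s_K=1$. We show that $L$ is trivial.

\un{Step II:} Case (a).

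For an $A$-module $M$, restriction along $\sigma$ gives a map
\[
e_M:H^0(\cX^A,L\otimes_AM)\longrightarrow M .
\]
Its kernel is a left exact functor of $M$ that commutes with filtered colimits. By (H0) the kernel vanishes for the residue fields of $A$. Hence it vanishes for the modules $A/\mathfrak p$ with $\mathfrak p$ prime, and so for all $M$.

Since $A$ is reduced, it embeds in the product $A'$ of the residue fields of its minimal primes. The trivializations $s_K$ for these fields form a section $s$ of $L\otimes_AA'$ with $e_{A'}(s)=1$. Its image in $H^0(L\otimes_A(A'/A))$ is killed by $e_{A'/A}$, so it is zero. Thus $s$ is a section of $L$ with $\sigma^*s=1$. By (H0) it restricts to $s_K$ on every fiber, so it vanishes nowhere.

\un{Step III:} Case (b).

By Step II, $L$ is trivial over $A_{\mathrm{red}}$. If $I$ is an ideal of square zero in a ring $B$, the kernel of $\Pic(\cX^B)\to\Pic(\cX^{B/I})$ is a quotient of $H^1(\cX,\cO\otimes_\bbZ I)$, which vanishes by Lemma \ref{L:coeff}(i). As the nilradical of $A$ is nilpotent, $L$ is trivial.

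\un{Step IV:} Case (c).

Let $A'$ now be the normalization of $A$, which is finite over $A$. The trivializations $s_K$ at the generic points define a rational section $s$ of $L$ on the normal stack $\cX^{A'}$. Let $\mathfrak p\subset A'$ be a prime of height one, with local uniformizer $\varpi$. The fiber over $\mathfrak p$ is integral, so $\varpi^ms$ trivializes $L$ over $A'_{\mathfrak p}$ for some $m\in\bbZ$. Restricting along $\sigma$ shows that $m=0$. Thus $s$ has no zeros or poles in codimension one, and it trivializes $L$ on $\cX^{A'}$. By uniqueness, it restricts to $s_K$ for every field $K$ over $A'$.

Let $\Spec R\to\cX^A$ be an \'etale chart on which $L$ has been trivialized. The ring $R$ is seminormal, its normalization is $R'=R\otimes_AA'$, and $s$ is a unit of $R'$. Let $x\in\Spec R$ lie over $\mathfrak p\in\Spec A$. At every point of $\Spec R'$ over $x$, the value of $s$ is the image of one and the same element of $k(x)$, namely $s_{k(\mathfrak p)}(x)$. In other words, $s$ lies in $R_x+\operatorname{Rad}(R'_x)$ for every $x$, where $\operatorname{Rad}$ is the Jacobson radical. By Traverso's description of the seminormalization \cite{Tra70} (see also \cite{Swa80}), this means that $s\in R$. Hence $s$ trivializes $L$ on $\cX^A$.
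\end{proof}

The next proposition shows when the hypotheses on $S$ are necessary. Its second part is a variant of Schanuel's example for polynomial rings.

\begin{prop}\label{P:converse}
Let $\Lambda$ be as in Proposition \ref{P:base}, and let $A$ be a ring such that $\Theta(\Spec A)$ is surjective.
\begin{enumerate}[(i)]
\item Assume \textup{(H0)}, and that $H^1(\cX^k,\cO)\neq 0$ for every field $k$. Then $A$ is reduced.
\item Assume \textup{(U)}, and that some $t\in H^0(\cX,\cO)$ is non-constant on every fiber of $\cX$. If $A$ is reduced, then it is seminormal.
\end{enumerate}
\end{prop}

\begin{proof}
By hypothesis, a line bundle on $\cX^A$ that is trivial on all fibers comes from $\Spec A$.

(i) Suppose that $I\neq 0$ is an ideal of square zero. By (H0), every unit on $\cX^{A/I}$ lies in $A/I$, so it lifts to $\cX^A$. Therefore
\[
\ker\bigl(\Pic(\cX^A)\to\Pic(\cX^{A/I})\bigr)=H^1(\cX,\cO\otimes_\bbZ I).
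\]
This group is non-zero by Lemmas \ref{L:coeff}(i) and \ref{L:devissage}, and its elements are trivial on all fibers. But it meets $\Pic(A)$ trivially, since $\Pic(A)=\Pic(A/I)$ injects into $\Pic(\cX^{A/I})$. This is a contradiction.

(ii) Suppose that $A$ is not seminormal. Inside the product of the residue fields of $A$ we find an element $b\notin A$ with $b^2,b^3\in A$. The ring $B=A[b]$ is reduced, and $I=b^2B$ is an ideal of both $A$ and $B$. The function $1+bt$ is invertible modulo $I$. By Milnor patching,
\[
L:=(1+bt)(\cO\otimes A)+\cO\otimes I\ \subseteq\ \cO\otimes B
\]
is a line bundle on $\cX^A$ with $L\otimes_AB=\cO\otimes B$. It is trivial on all fibers, so it comes from $\Spec A$.

Localize $A$ at a prime so that we still have $b\notin A$. Then $L$ is free. A generator $u$ is a unit on $\cX^B$, so $u\in B^*$ by Lemma \ref{L:coeff}(ii). Since $1+bt$ is a section of $L$, the function $u^{-1}+u^{-1}bt$ has image zero in $H^0(\cX,\cO\otimes(B/A))$.

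For an abelian group $M$, consider the map $M\oplus M\to H^0(\cX,\cO\otimes M)$ given by $(x,y)\mapsto x+yt$. It is injective when $M$ is a prime field, hence for all $M$ by Lemma \ref{L:devissage} applied to its kernel. Taking $M=B/A$, we find that $u^{-1}$ and $u^{-1}b$ lie in $A$. As $B$ is integral over $A$, the element $u^{-1}$ is a unit of $A$. So $b\in A$, a contradiction.
\end{proof}

\section{Numerically flat vector bundles}\label{S:flat}

A vector bundle on a proper stack over an algebraically closed field is \emph{numerically flat} if its pull-back to every smooth projective connected curve is semistable of degree zero. This can be tested on a finite cover by a projective variety, where it means that the bundle and its dual are nef. In particular, it is unaffected by extensions of algebraically closed fields. We will use the following results.

\begin{fact}\label{F:flat}
\noindent
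\begin{enumerate}[(i)]
\item \cite[Thm.~2.1]{KV} A smooth proper connected Deligne--Mumford quotient stack over a field, with projective coarse space, has a finite flat cover by a smooth projective variety.
\item \cite[Thm.~2.1, Prop.~5.1]{Lan11} On a smooth projective variety over an algebraically closed field of positive characteristic, the numerically flat bundles of a given rank form a bounded family.
\item \textup{(\cite[Thm.~1.18]{DPS}, \cite[Cor.~3.10 and the remarks following it]{Sim92})} A numerically flat bundle on a smooth complex projective variety carries a canonical integrable connection. These connections are compatible with morphisms of bundles and with pull-backs.
\item \textup{(\cite{Hru}, \cite[Thm.~0.1]{Var})} Let $V$ and $C$ be irreducible schemes of finite type over $\ov\bbF_q$, with $V$ defined over $\bbF_q$. Let $C\to V\times V$ be a morphism whose two components are dominant. Then its image meets the graph of every sufficiently high power of the $q$-Frobenius of $V$.
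\end{enumerate}
\end{fact}

\begin{lem}\label{L:open}
Let $E$ be a vector bundle on $\Mgb^S$ that is trivial on the geometric fiber over a point $s\in S$. Then $E$ is trivial over an open neighborhood of $s$.
\end{lem}

\begin{proof}
By the usual limit arguments we may assume that $S$ is the spectrum of a Noetherian local ring $(A,\mathfrak m)$ with closed point $s$. The bundle $E_s$ is trivial, since $H^0(E_s)\otimes\cO\to E_s$ becomes an isomorphism over the algebraic closure.

On finitely generated $A$-modules, the functor $T(M)=H^1(\Mgb^A,E\otimes_AM)$ is half exact and takes finitely generated values. We have $T(A/\mathfrak m)=0$ by Fact \ref{F:FV}(iii). Suppose that $T\neq 0$. Let $\mathfrak p$ be maximal among the primes with $T(A/\mathfrak p)\neq 0$, and pick $x\in\mathfrak m\setminus\mathfrak p$. Then $T(A/(\mathfrak p,x))=0$, so $x$ acts surjectively on $T(A/\mathfrak p)$. This contradicts Nakayama's lemma.

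Hence $T(\mathfrak m)=0$, and a frame of $E_s$ lifts to sections of $E$. By properness they form a frame.
\end{proof}

\begin{teo}\label{T:numflat}
Over an algebraically closed field $k$, every numerically flat vector bundle $E$ on $\Mgb^k$ is trivial.
\end{teo}

\begin{proof}
\un{Case I:} $\chr k=0$.

We may assume that $k=\bbC$. Put $\cX=\Mgb^\bbC$, and let $\nu:Z\to\cX$ be a cover as in Fact \ref{F:flat}(i). It is \'etale over a dense open substack $\cX^o$. Let $\nabla$ be the canonical connection on $\nu^*E$. Take a projective resolution of $(Z\times_\cX Z)_{\mathrm{red}}$ that is an isomorphism over $\cX^o$. By Fact \ref{F:flat}(iii) the two pull-backs of $\nabla$ to it agree. So $\nabla$ descends to an integrable connection on $E|_{\cX^o}$.

In an \'etale local frame of $E$ on $\cX$, the entries $\theta$ of the connection matrix are rational $1$-forms such that $\nu^*\theta$ is regular. Hence $\theta=(\deg\nu)^{-1}\operatorname{Tr}_\nu(\nu^*\theta)$ is regular, and the connection extends to $\cX$. By Fact \ref{F:FV}(ii) its monodromy is trivial. Thus $E$ is analytically trivial, and it is trivial by GAGA for proper Deligne--Mumford stacks \cite{Toe}.

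\un{Case II:} $\chr k=p>0$.

We follow the strategy of \cite{EM}, working with the stack of bundles instead of a moduli space. Put $\cX=\Mgb^{\bbF_p}$ and $\bbF=\ov\bbF_p\subseteq k$. Let $\nu:Z\to\Mgb^{\bbF}$ be a cover as in Fact \ref{F:flat}(i), and let $r$ be the rank of $E$.

Let $\cB$ be the $\bbF$-stack of vector bundles of rank $r$ on $\Mgb^\bbF$. Such a bundle is a bundle on $Z$ with a descent datum, and the fiber powers of $\nu$ are projective schemes. Hence $\nu^*$ is an affine morphism of finite type from $\cB$ to the stack of bundles on $Z$. In particular, $\cB$ is algebraic and locally of finite type, with affine diagonal. Pull-back of families along $\Fr_\cX\times\mathrm{id}$ defines an $\bbF$-morphism $\phi:\cB\to\cB$. On points with values in a perfect field, $\phi$ differs from $\Fr^*$ by conjugation by the Frobenius automorphism of the field.

Suppose that $E$ is non-trivial. The bundles $\phi^i(E)$ are numerically flat, and they are non-trivial by Corollary \ref{C:Cartier}. Let $x_i\in|\cB|$ be the corresponding points, and let $W_N$ be the closure of $\{x_i:i\geq N\}$. By Lemma \ref{L:open}, no point of $W_N$ is a trivial bundle.

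By Fact \ref{F:flat}(ii), all the $x_i$ lie in one Noetherian open subset of $|\cB|$. So the decreasing sequence $W_N$ stabilizes at a non-empty closed set $W$ with finitely many irreducible components. Since $\phi(W_N)$ is a dense subset of $W_{N+1}$, the map $\phi$ permutes the generic points of $W$. We obtain a point $\eta\in W$ and an integer $m\geq 1$ with $\phi^m(\eta)=\eta$.

Choose an integral affine scheme $V$ of finite type over $\bbF$ and a morphism $V\to\cB$ sending the generic point to $\eta$. It corresponds to a family $\cE$ of bundles. None of them is trivial, because the image of $V$ lies in $W$. The scheme
\[
\operatorname{Isom}\bigl(\phi^m(\mathrm{pr}_1^*\cE),\mathrm{pr}_2^*\cE\bigr)\longrightarrow V\times V
\]
is of finite type. As $\phi^m(\eta)=\eta$, it has a point lying over the generic point of each factor. Let $C$ be the closure of this point, and choose $\bbF_q$ over which $V$ and $\cE$ are defined. By Fact \ref{F:flat}(iv) there are $v\in V(\bbF)$ and $\gamma\in\operatorname{Gal}(\bbF/\bbF_q)$ such that $\phi^m(\cE_v)$ is isomorphic to the conjugate bundle $\cE_{\gamma v}={}^\gamma\cE_v$.

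Since $\phi$ commutes with Galois conjugation, $\phi^{ml}(\cE_v)\cong{}^{\gamma^l}\cE_v$ for all $l\geq 1$. Take $l$ such that $\cE_v$ is defined over $\bbF_{p^l}$. The isomorphism then reads $(\Fr^{ml})^*\cE_v\cong\cE_v$. As in \cite[Satz~1.4]{LS77}, Lang's theorem shows that the local frames fixed by this isomorphism form a torsor under the finite group $\GL_r(\bbF_{p^{ml}})$. This torsor is trivial by Fact \ref{F:FV}(ii). Hence $\cE_v$ is trivial, a contradiction.
\end{proof}

\section{Proof of the Main Results}\label{S:main}

By Corollary \ref{C:field}, every partial compactification $\cU$, with $\Lambda=\Lambda_\cU$, satisfies the standing hypotheses of Propositions \ref{P:base} and \ref{P:converse}.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{T:H1}, $\cU$ satisfies (H1). Part (2) is then Proposition \ref{P:base}(b). Applied to all $S$-schemes $T$, it identifies the functor $T\mapsto\Pic(\cU^T)/f_T^*\Pic(T)$ with $\un{\Lambda_\cU}_S$. The latter is already an fppf sheaf, which proves (1).
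\end{proof}

\begin{proof}[Proof of Theorem B]
Condition (H0) holds if $\rho(\cU)\geq 3$, by Theorem \ref{T:H1}. Condition (U) holds if $g\geq 1$, by Corollary \ref{C:field}. So cases (a) and (c) of Proposition \ref{P:base} give the last assertion of the theorem, and with it the ``if'' parts of (1) and (2).

The ``only if'' part of (1) follows from Propositions \ref{P:genus3} and \ref{P:converse}(i). For that of (2) we apply Proposition \ref{P:converse}(ii), which requires a function on $\Mg$ that is non-constant in every characteristic. For $g=1$ we take the $j$-invariant. For $g=2$ we take Igusa's absolute invariant $J_2^5/J_{10}$ \cite{Igu60}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The ``if'' part is clear. Conversely, let $E$ have rank $r$ and be curve semistable on the geometric fibers.

Consider a geometric point $\ov s$ of $S$. The pull-back of $E_{\ov s}$ to a curve is semistable, and in positive characteristic so are all its Frobenius pull-backs. By \cite[\S3]{RR84}, its endomorphism bundle is semistable of degree zero. Thus $\mathcal End(E_{\ov s})$ is numerically flat, and it is trivial by Theorem \ref{T:numflat}. Evaluation at a point then identifies its algebra of global sections with the algebra of $r\times r$ matrices. The matrix units split $E_{\ov s}$ as $L_{\ov s}^{\oplus r}$ for a line bundle $L_{\ov s}$.

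By Corollary \ref{C:field} we have $L_{\ov s}\in\Lambda_{g,n}$. This element is determined by $\det E_{\ov s}$, because $\Lambda_{g,n}$ is torsion-free. By Theorem A applied to $\det E$, it does not depend on $\ov s$; call it $L$. By Lemma \ref{L:open}, the bundle $E\otimes L^{-1}$ is trivial locally on $S$. Since $f_{S*}\cO=\cO$, the sheaf $V:=f_{S*}(E\otimes L^{-1})$ is a vector bundle and $E\cong f_S^*V\otimes L$. The same formulas give the uniqueness.
\end{proof}

\section{Some consequences}\label{S:cons}

The first consequence is a non-abelian version of the absence of torsion in the Picard group scheme of $\Mgb$.

\begin{cor}\label{C:Nori}
Let $G$ be a finite locally free group scheme over a scheme $S$. Pull-back along $f_S$ is an equivalence between $G$-torsors on $S$ and $G$-torsors on $\Mgb^S$. In particular, Nori's fundamental group scheme of $\Mgb^k$ is trivial for every field $k$ and every rational base point.
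\end{cor}

\begin{proof}
Let $\tau:P\to\Mgb^S$ be a $G$-torsor. On each geometric fiber, the vector bundle $\tau_*\cO_P$ becomes trivial on the finite cover $P$. So it is numerically flat, hence trivial by Theorem \ref{T:numflat}. By Lemma \ref{L:open}, $\tau_*\cO_P=f_S^*V$ for a vector bundle $V$ on $S$.

Since $f_{S*}\cO=\cO$, the tensor functor $f_S^*$ is fully faithful on vector bundles. So the algebra structure and the coaction of $G$ descend to $V$, and morphisms of torsors descend uniquely. Finally, the relative spectrum of $V$ is a $G$-torsor, because it becomes one after the faithfully flat base change $f_S$.
\end{proof}

The second consequence concerns the representability of the Picard sheaf of the non-proper stack $\Mg$.

\begin{cor}
Let $k$ be a field and $g\geq 3$. The sheaf $\PIC_{\Mg^k/k}$ is an algebraic space locally of finite type over $k$ if and only if $g\geq 4$.
\end{cor}

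\begin{proof}
For $g\geq 4$ it is the constant group scheme $\bbZ^{n+1}$, by Theorem A. Let $g=3$. By Theorem \ref{T:H1} and Lemma \ref{L:coeff}(i) we have $f_{T*}\cO=\cO$ for every scheme $T$, so the relative Picard functor injects into its fppf sheafification. The tangent space of the latter at the origin therefore contains $H^1(\cM_{3,n}^k,\cO)$, which is infinite-dimensional by Proposition \ref{P:genus3}.
\end{proof}

\end{document}
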